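\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The last freezing time in two-dimensional frozen percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $N$-parameter frozen percolation on the triangular lattice, an open cluster stops growing when its diameter reaches $N$. Kiss proved that in a box of size of order $N$ it is unlikely that anything freezes after the critical window. We determine this probability up to constant factors. Uniformly in $K\ge1$, $p\in(1/2,1)$ and large $N$, the probability that a cluster meeting a box of radius $KN$ freezes after time $p$ is of order
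$\min\{1,K^2(1-p)(p-1/2)^{-11/9}N^{-11/12}\}$.
In the near critical parameter $\lambda$, the last freezing time therefore has a tail of order $\lambda^{-11/9}$. We deduce that the origin ends up in a frozen cluster with a probability comparable to the critical one-arm probability, which is $N^{-5/48+o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Frozen percolation is a growth process in which large clusters stop growing, as the gel does in Stockmayer's model of polymerisation \cite{St}. Aldous \cite{Al} constructed it on the binary tree, where large means infinite. Van den Berg, de Lima and Nolin \cite{BLN} proposed a planar version, where large means having diameter at least $N$. We study its site version on the triangular lattice.

The vertex set $V\subset\mathbb R^2$ is generated by $e_1=(1,0)$ and $e_2=(1/2,\sqrt3/2)$, and vertices at Euclidean distance $1$ are neighbours. All other distances and diameters refer to the $L^\infty$ norm $\|\cdot\|$, and $B(r)=\{v\in V:\|v\|\le r\}$. Let $(\tau_v)_{v\in V}$ be independent and uniform on $[0,1]$. Initially all vertices are closed. At time $\tau_v$ the vertex $v$ opens, unless it is adjacent to an open cluster of diameter at least $N$. Such a cluster is called \emph{frozen}. The process is well defined, and it is a translation covariant function of the $\tau$ values, see \cite{BLN,Ki}.

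Without freezing we would see site percolation, whose critical point is $1/2$. Its critical window at scale $N$ is parametrised by
$p_\lambda(N)=1/2+\lambda N^{-2}/\pi_4(N)$,
where $\pi_4(N)$ is the critical probability of four alternating arms to distance $N$. The main result of Kiss \cite{Ki} is that freezing ends within this window.

\begin{thm}[Theorem 1.3 of \cite{Ki}]\label{thm:kiss}
Given $\eps,K>0$, there is $\lambda$ such that, for all large $N$, with probability more than $1-\eps$ no cluster meeting $B(KN)$ freezes after time $p_\lambda(N)$.
\end{thm}

Theorem \ref{thm:kiss} comes with no rate, and we know of no rate in the later literature. We find the exact order of the probability, for all times and all box sizes. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$ by universal constants.

\begin{thm}\label{thm:main}
There is $N_0$ such that, for all $N\ge N_0$, $K\ge1$ and $p\in(1/2,1)$,
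\[
\PP\big(\text{a cluster meeting $B(KN)$ freezes after time $p$}\big)\asymp
\min\Big\{1,\ K^2(1-p)\big(p-\tfrac12\big)^{-11/9}N^{-11/12}\Big\}.
\]
In particular, if $p=p_\lambda(N)\in(1/2,3/4]$, the probability is of order $\min\{1,K^2\lambda^{-11/9}\}$.
\end{thm}

So the best $\lambda$ in Theorem \ref{thm:kiss} is of order $(K^2/\eps)^{9/11}$ for small $\eps$ and $K\ge1$, and freezing after a fixed time $p\in(1/2,1)$ has probability of order $N^{-11/12}$ in $B(N)$.

Let $C(1)$ be the open cluster of the origin at time $1$, with $\diam\emptyset=0$. Kiss deduced from Theorem \ref{thm:kiss} that $C(1)$ is unlikely to be frozen, and unlikely to be much smaller than $N$ (Theorem 1.1 and Corollary 1.7 of \cite{Ki}). We obtain the order of both probabilities. Let $\pi_1(r,R)$ be the critical probability of an open path across $B(R)\setminus B(r)$. By \cite{LSW}, $\pi_1(1,N)=N^{-5/48+o(1)}$.

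\begin{cor}\label{cor:origin}
For all large $N$ and $1\le r\le N/2$,
\[
\PP\big(C(1)\text{ is frozen}\big)\asymp\pi_1(1,N)
\qquad\text{and}\qquad
\PP\big(\diam C(1)\le r\big)\asymp\pi_1(r,N).
\]
\end{cor}

Let us explain the exponent informally. At time $p$ the frozen clusters leave holes, and the correlation length is of order $L=(p-1/2)^{-4/3}$. Something freezes later only if a hole of diameter at least $N$ has not yet produced an open cluster of that size. As in \cite{Ki}, there are two possible reasons for this. The hole may have a neck of width of order $L$. A neck creates six arms, so its probability should be $(N/L)^2(L/N)^{35/12}=(L/N)^{11/12}$. Alternatively, the diameter of the hole may exceed $N$ by only about $L$, which should have the smaller probability $L/N$.

The difficulty is that the boundary of a hole is built by several clusters. They freeze at different times, some of which may be far outside the critical window, where arm estimates fail. We deal with this one spatial scale at a time. Each frozen cluster is neither clearly critical nor clearly off-critical at only boundedly many scales, and there are few frozen clusters near any point. At the other scales the holes are described by critical percolation. We also need to know that the lowest point of a hole has exponent $2$, in an annulus and uniformly over the freezing time. This is not an ordinary arm event, and we estimate it by a recursion and a counting argument. It replaces the non-concentration argument in Section 5 of \cite{Ki}.

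We mention some related work. Van den Berg and Nolin \cite{BN17} changed the rule so that boundary vertices of frozen clusters may still open. The origin then freezes with probability bounded away from $0$. Their construction of two chambers joined by passage sites, which builds on \cite{BLN}, is close to the one in our lower bound. Freezing by volume behaves very differently, see \cite{BKN,LN}. We treat only the triangular lattice, and we do not address the scaling limit conjectured in \cite[Conjecture 1.8]{Ki}.

Section \ref{sec:prelim} lists the results on percolation that we use. In Section \ref{sec:main} we prove Theorem \ref{thm:main} and Corollary \ref{cor:origin} assuming three propositions and a deterministic lemma. The two propositions needed for the upper bound are proved in Section \ref{sec:upper}, and the one for the lower bound in Section \ref{sec:lower}. The Appendix contains the proofs of an arm estimate and of the deterministic lemma.

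\section{Preliminary results on near critical percolation}\label{sec:prelim}

\subsection{Notation and duality}

The letters $c,C$ denote positive constants which may change from line to line, and $N$ is always large. For $z\in\mathbb R^2$ let
\[
B(z;r)=\{v\in V:\|v-z\|\le r\},\qquad A(z;r,R)=B(z;R)\setminus B(z;r).
\]
(The boxes of \cite{Ki} are parallelograms. By translation invariance this does not affect Theorem \ref{thm:main}.) For $S\subset V$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$, and let $\cl(S)=S\cup\partial S$. A \emph{crossing} of $A(z;r,R)$ is a path in it from a neighbour of $B(z;r)$ to a neighbour of $V\setminus B(z;R)$. Disjoint crossings cut the annulus into \emph{sectors}. We use planar duality in the following form.

\begin{itemize}
\item[(D)] If two disjoint crossings of an annulus $A$ avoid a set $S$ and are not joined by a path in $A\setminus S$, then each sector between them contains a crossing which lies in $S$.
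\end{itemize}

A vertex $v$ is \emph{$t$-open} if $\tau_v\le t$, and \emph{$t$-closed} otherwise. The resulting percolation configuration is $\omega_t$. We put
\[
L(t)=|t-1/2|^{-4/3},\qquad p^\pm(\ell)=1/2\pm\ell^{-3/4},\qquad \alpha_k=(k^2-1)/12 .
\]
Thus $L(p^\pm(\ell))=\ell$, and $\alpha_4=5/4$, $\alpha_5=2$, $\alpha_6=35/12$, $\alpha_9=20/3$.

\subsection{Arm events and the correlation length}

Besides the Harris and BK inequalities we use the following results.

\begin{itemize}
\item[(P1)] \emph{Critical arms.} Fix a sequence of $k\ge2$ colours which contains both colours. The probability that $A(z;r,R)$ has $k$ disjoint monochromatic crossings in $\omega_{1/2}$, with these colours in cyclic order, is of order $(r/R)^{\alpha_k}$ for $n_0(k)\le r\le R$. The exponents are due to Smirnov and Werner \cite{SW}. The estimate up to constants is due to Du, Gao, Li and Zhuang \cite{DGLZ}, who build on a convergence rate of Binder and Richards. It extends to all inner radii by quasi-multiplicativity \cite{No}.

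Four disjoint crossings of the same colour have probability at most $C(r/R)^{5/4+c}$, by Step 1 of the proof of Theorem 5 in \cite{BeN}. The function $\pi_1$ is quasi-multiplicative. The case $k=2$ and the Harris inequality give $\pi_1(r,R)\ge c(r/R)^{1/8}$.

\item[(P2)] \emph{Below the correlation length.} By (P1) and Kesten's scaling relation, $L(t)$ is comparable to the usual correlation length \cite{Ke,No}. For $t\in[1/4,3/4]$ and at scales up to $L(t)$, the RSW bounds hold for both colours in $\omega_t$, and all arm probabilities are comparable to the critical ones. Moreover, at the price of a constant factor, the arms can be required to be well separated, to land on prescribed arcs, and to continue along prescribed tubes. See \cite{Ke}, and Theorem 11, Proposition 12, Lemma 13 and Theorem 27 of \cite{No}.

\item[(P3)] \emph{Above the correlation length.} For $\ell\ge2$, the probability that $B(z;R)$ meets a $p^+(\ell)$-closed or a $p^-(\ell)$-open path of diameter at least $r$ is at most $C(1+R/\ell)^2e^{-cr/\ell}$. See Lemma 39 of \cite{No}.
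\end{itemize}

For $s\le t$, an annulus has \emph{$k$ arms of type $(s,t)$} if it has $k$ disjoint crossings which can be split into two non-empty families, one $s$-closed and the other $t$-open.

\begin{lem}\label{lem:arms}
Let $k\ge2$ and $1\le r\le R\le\ell$. The probability that $A(z;r,R)$ has $k$ arms of type $(p^-(\ell),p^+(\ell))$ is at most $C_k(r/R)^{\alpha_k}$.
\end{lem}

Given (P1), this is the near critical stability stated in Section 1.3 of \cite{GPSb}. It was proved for four alternating arms in \cite{DSV,GPSa}. Since \cite{GPSb} omits the details for other colour sequences, we give them in Section \ref{app:arms}.

\section{Proof of the main results}\label{sec:main}

We write $t_F$ for the time at which a cluster $F$ freezes. Fix $p\in(1/2,1)$. In the next two definitions, in Section \ref{sec:upper} and in Section \ref{app:neck}, a frozen cluster means one with $t_F\le p$.

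\begin{defn}
The \emph{wall} $W$ is the union of the sets $\partial F$ over all frozen clusters $F$. A \emph{hole} is a connected component of $V\setminus W$ which is not a frozen cluster. An \emph{extreme vertex} of a hole is a lowest, highest, leftmost or rightmost vertex of it.
\end{defn}

The rules of the process give the following.

\begin{obs}\label{obs}
\begin{itemize}
\item[(i)] A frozen cluster $F$ is $t_F$-open, and it is a connected component of $V\setminus W$.
\item[(ii)] If $v\in W$, then $\tau_v>t_F$, where $F$ is the first to freeze among the clusters adjacent to $v$.
\item[(iii)] A vertex of a hole is open at time $p$ if and only if it is $p$-open. The open clusters in a hole have diameter less than $N$. A cluster which freezes after time $p$ lies in a hole.
\end{itemize}
\end{obs}

\begin{defn}
The \emph{neck event} $\mathcal N(z;r,R)$ occurs if $A(z;r,R)$ has four crossings which lie, in cyclic order, in a hole, a frozen cluster, a hole and a frozen cluster. The event $\mathcal X(z;r)$ occurs if some hole of diameter at least $N$ has an extreme vertex in $B(z;r)$.
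\end{defn}

These events are not local, so we bound them by local ones. An event \emph{costs $q$ in $S\subset V$} if it is almost surely contained in an event of probability at most $q$ which is determined by $(\tau_v)_{v\in S}$. Costs in disjoint sets multiply. The constants below do not depend on $p$ or $N$.

\begin{prop}\label{prop:neck}
For $1\le r\le R\le N/4$, the event $\mathcal N(z;r,R)$ costs $C(r/R)^{35/12}$ in $A(z;r,R)$.
\end{prop}

\begin{prop}\label{prop:extreme}
For $\eps>0$ and $1\le r\le N/4$, the event $\mathcal X(z;r)$ costs $C_\eps(r/N)^{2-\eps}$ in $A(z;r,N/4)$.
\end{prop}

The next lemma, proved in Section \ref{app:neck}, finds a neck in every large hole. The neck extends until it meets an extreme vertex.

\begin{lem}\label{lem:det}
Suppose that a hole $H$ meets $B(N)$ and $\diam H\ge N$. Then, almost surely, there are a finite connected set $\Sigma$ of $p$-closed vertices, a vertex $u\in\Sigma\cap B(7N)$ and a number $a\ge0$ with the following properties.
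\begin{itemize}
\item[(i)] If $w\ge2$, $\Sigma\subset B(z;2w)$, $3w<R\le N/4$ and $\|u-z\|+R<a$, then $\mathcal N(z;3w,R)$ occurs.
\item[(ii)] If $a<N/2$, then $H$ has extreme vertices $x,y$ such that $\|x-u\|=a$ and $N\le\|x-y\|\le N+2a+2$.
\end{itemize}
\end{lem}

The lower bounds come from the following proposition.

\begin{prop}\label{prop:lower}
\begin{itemize}
\item[(i)] If $L(p)\le10^{-5}N$, there is an event determined by $(\tau_v)_{v\in B(N)}$, of probability at least $c(1-p)(L(p)/N)^{11/12}$, on which a cluster inside $B(N)$ freezes after time $p$.
\item[(ii)] The lower bounds in Corollary \ref{cor:origin} hold.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

Write $L=L(p)$, so that $L>2$ and $(L/N)^{11/12}=(p-1/2)^{-11/9}N^{-11/12}$. The last sentence of the theorem follows from the first, since $p_\lambda(N)-1/2\asymp\lambda N^{-3/4}$ by (P1).

Suppose first that $L\le10^{-5}N$. The box $B(KN)$ contains at least $cK^2$ disjoint translates of $B(N)$, and the events of Proposition \ref{prop:lower}(i) in these translates are independent. This gives the lower bound. If $L>10^{-5}N$, the right-hand side of the theorem is of order $1$, and so is the left-hand side, because it decreases in $p$.

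It remains to prove the upper bound for $L\le10^{-5}N$. By a union bound we may take $K=1$. If a cluster meeting $B(N)$ freezes after time $p$, then Lemma \ref{lem:det} applies to the hole which contains it. Let $w$ be the smallest number of the form $2^jL$, $j\ge0$, with $\Sigma\subset B(u;w)$. Choose $z\in w\mathbb Z^2$ with $\|z-u\|\le w$. Given $w$, there are at most $C(1+N/w)^2$ possible points $z$.

The box $B(z;2w)$ contains a $p$-closed vertex and, if $w>L$, a $p$-closed path of diameter more than $w/2$. This event has probability at most
\begin{equation}\label{eq:closed}
C(1-p)e^{-cw/L}.
\end{equation}
For $p\le3/4$ this follows from (P3). For $p>3/4$ the number $L$ is bounded, the first vertex of the path gives the factor $1-p$, and we apply (P3) at time $3/4$ to the rest of the path. In particular, the values $w\ge N/1000$ contribute at most $C(1-p)e^{-cN/L}$ in total.

Now let $w<N/1000$. Let $d$ be the largest number of the form $2^iw$, $i\ge0$, with $d\le\min\{a/2,N/100\}$, and let $d=w$ if there is none. If $d\ge4w$, then $\mathcal N(z;3w,d)$ occurs by Lemma \ref{lem:det}(i). This costs $C(w/d)^{35/12}$ in $A(z;3w,d)$. For $d<4w$ this factor is of order $1$.

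If $d\le N/200$, then $a<4d$, and Lemma \ref{lem:det}(ii) applies. So $\mathcal X(z;5d)$ occurs, and $\mathcal X(z';d)$ occurs for some $z'\in d\mathbb Z^2$ with $\big|\|z'-z\|-N\big|\le15d$. There are at most $CN/d$ such points $z'$. The sets
\[
B(z;2w),\qquad A(z;3w,d),\qquad A(z;5d,N/4),\qquad A(z';d,N/4)
\]
are disjoint. By Proposition \ref{prop:extreme} with $\eps=1/48$, we gain a further factor $C(N/d)(d/N)^{4-1/24}$. For $d>N/200$ this factor is of order $1$.

Thus each pair $(w,d)$ contributes at most
\[
C\Big(\frac Nw\Big)^2(1-p)e^{-cw/L}\Big(\frac wd\Big)^{35/12}\Big(\frac dN\Big)^{3-1/24}
=C(1-p)e^{-cw/L}\Big(\frac wN\Big)^{11/12}\Big(\frac dN\Big)^{1/24}.
\]
Summing over $d\le N$ and then over $w\ge L$ gives $C(1-p)(L/N)^{11/12}$. \qed

\subsection{Proof of Corollary \ref{cor:origin}}

Only the upper bounds remain to be proved. If $\diam C(1)\le r$, then some frozen cluster meets $B(r+2)$. So it suffices to show, for $1\le r\le N/100$, that with probability at most $C\pi_1(r,N)$ a cluster $F$ meeting $B(r)$ is frozen at time $1$. We distinguish cases according to $t_F$.

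If $t_F\le p^+(N)$, then $A(0;r,N/4)$ has a $p^+(N)$-open crossing. By (P2) this has probability at most $C\pi_1(r,N)$. The case $t_F>p^+(16r)$ has probability at most $C(r/N)^{11/12}\le C\pi_1(r,N)$, by Theorem \ref{thm:main} and (P1).

Otherwise $p^+(2\ell)<t_F\le p^+(\ell)$ for some $\ell=2^{-i}N\ge8r$ with $i\ge1$. Let $X$ be the number of $v\in B(N)$ such that $A(v;r,\ell/2)$ has a $p^+(\ell)$-open crossing. By independence and quasi-multiplicativity, two vertices at distance $\rho$ are both counted with probability at most $C\pi_1(r,\ell)^2\max\{1,(\ell/(\rho+1))^{1/8}\}$. Hence $\EE X^2\le CN^4\pi_1(r,\ell)^2$.

Let $E$ be the event that a cluster meeting $B(2N)$ freezes after time $p^+(2\ell)$. By translation invariance, the Cauchy--Schwarz inequality and Theorem \ref{thm:main}, the present case has probability at most
\[
CN^{-2}\,\EE[X\mathbf 1_E]\le C\pi_1(r,\ell)(\ell/N)^{11/24}\le C\pi_1(r,N)(\ell/N)^{1/3}.
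\]
The last step uses $\pi_1(\ell,N)\ge c(\ell/N)^{1/8}$. Summing over $\ell$ finishes the proof. \qed

\section{Proof of Propositions \ref{prop:neck} and \ref{prop:extreme}}\label{sec:upper}

Sections \ref{sub:skel} and \ref{sub:pocket} concern only independent percolation. We return to the frozen process in Section \ref{sub:scales}.

\subsection{Skeletons and channels}\label{sub:skel}

A skeleton is what one sees, in a small region, of a family of large clusters.

\begin{defn}
Let $D\subset V$ be finite and $s\le t$. An \emph{$(s,t)$-skeleton} of $D$ is a set $Z\subset\cl(D)$ of $t$-open vertices such that every component of $Z$ meets $\partial D$, and every vertex of $\partial Z\cap D$ is $s$-closed. If $s=t$, we call it a \emph{$t$-skeleton}.

Let $D$ be an annulus. A \emph{channel} is a crossing of $D$ which avoids $\cl(Z)$. We say that $Z$ \emph{spans} $D$ if one of its components meets both the inner and the outer part of $\partial D$.
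\end{defn}

If $D'\subset D$, then $Z\cap\cl(D')$ is an $(s,t)$-skeleton of $D'$, and its closure agrees with $\cl(Z)$ on $D'$. We use this restriction without comment.

\begin{defn}
For $j\ge2$, the event $\mathcal C_j^{s,t}(z;r,R)$ occurs if $A(z;r,R)$ has an $(s,t)$-skeleton $Z$ and $j$ disjoint channels with the following property. Each of the $j$ sectors between the channels contains a crossing all of whose subpaths of diameter at least $r$ meet $\cl(Z)$.
\end{defn}

This event is determined by the $\tau$ values in the closure of the annulus.

\begin{lem}\label{lem:channels}
Let $A=A(z;r,R)$ with $3\le r\le R$, and let $p^-(R)\le s\le t\le p^+(R)$.
\begin{itemize}
\item[(i)] Let $Z$ be an $(s,t)$-skeleton of $A$ with a channel. If two components of $Z\cap A$ contain crossings, then $A$ has five arms of type $(s,t)$. If two components of $A\setminus\cl(Z)$ contain crossings, then $\mathcal C_2^{s,t}(z;r,R)$ occurs.
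\item[(ii)] We have $\PP(\mathcal C_2^{s,t}(z;r,R))\le C(r/R)^{11/4}$ and $\PP(\mathcal C_3^{s,t}(z;r,R))\le C(r/R)^{6}$.
\end{itemize}
\end{lem}

\begin{proof}
In the first case of (i), the channel and the two open crossings are separated by three crossings in $\partial Z$, by (D). In the second case apply (D) with $S=\cl(Z)$.

For (ii), fix one of the $j$ sectors. A path in $Z$ which starts in this sector cannot leave it before reaching $\partial A$. Let $\rho$ be the largest distance from $z$ of a vertex of the sector which is joined, by a path of $Z$ in the sector, to a neighbour of $B(z;r)$. Put $\rho=r$ if there is no such vertex.

Suppose $4\rho\le R$. The given crossing of the sector has a subpath of diameter at least $r$ in $A(z;\rho+1,3\rho)$. So the sector contains a vertex of $Z$ in $A(z;\rho,4\rho)$. By the choice of $\rho$, this vertex is joined in $Z$ to the outer boundary. Hence, whatever the value of $\rho$, the sector contains a crossing in $Z$ of every concentric subannulus which avoids $A(z;\rho/2,4\rho)$.

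Let $A'$ be a subannulus which avoids these exceptional annuli for all $j$ sectors. It has $j$ crossings in $Z$, and every path in $A'$ between two of them meets a channel. By (D), they alternate with $j$ crossings of $A'$ which are parts of channels. A second use of (D) gives $2j$ disjoint crossings in $\partial Z$. So $A'$ has $3j$ arms of type $(s,t)$.

Each $\rho$ lies in one of $C\log(2R/r)$ dyadic intervals. Once these intervals are fixed, we have $3j$ arms in at most $j+1$ disjoint annuli, whose ratios of radii have product at most $Cr/R$. By Lemma \ref{lem:arms} the probability is at most $C(r/R)^{\alpha_{3j}}\log^j(2R/r)$. Finally, $\alpha_6>11/4$ and $\alpha_9>6$.
\end{proof}

\subsection{The lowest point of a pocket}\label{sub:pocket}

We work with lowest vertices. The proofs use no symmetry of the lattice other than translations, so they also apply to the other three directions. The \emph{bottom} of a finite set is the leftmost of its lowest vertices.

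\begin{defn}
A vertex $x$ is an \emph{$R$-tip} of $\omega_t$ if, for some $t$-skeleton $Z$ of $B(x;R)$, it is the bottom of a component of $B(x;R)\setminus\cl(Z)$ which is adjacent to $\partial B(x;R)$.
\end{defn}

The next proof follows the classical counting argument for the five-arm exponent, see \cite[Theorem 24]{No}.

\begin{lem}\label{lem:tip}
For $R\le L(t)$, a given vertex is an $R$-tip of $\omega_t$ with probability at most $CR^{-2}$.
\end{lem}

\begin{proof}
We may assume that $R$ is large. Let $\theta>0$ be small, and put $D=B(R/2)$, $D_0=B(\theta R)$ and $D_1=B(\theta^2R)$. Let $k$ be the number of open clusters of $D$ which meet $\cl(D_0)$ and are adjacent to $\partial D$. Let $k'$ be the maximal number of disjoint closed crossings of $D_0\setminus D_1$.

Let $x\in D_1$ be a tip, with skeleton $Z$. The set $Z\cap D$ is a union of open clusters of $D$ adjacent to $\partial D$. So there are at most $2^k$ possibilities for $Z\cap\cl(D_0)$. Given this set, $x$ is the bottom of a component of $D_0\setminus\cl(Z)$ which contains a crossing of $D_0\setminus D_1$. By (D) there are at most $1+k'$ such components.

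Hence $D_1$ contains at most $2^k(1+k')$ tips. By the RSW bounds and the BK inequality, this number has bounded expectation if $\theta$ is small enough. Translation invariance gives the result.
\end{proof}

We need a version of this estimate in which the centre of the box is hidden.

\begin{defn}
The \emph{pocket event} $\mathcal M_t(z;r,R)$ occurs if $A=A(z;r,R)$ has a spanning $t$-skeleton $Z$ such that some component $U$ of $A\setminus\cl(Z)$ contains a crossing and lies in the half plane $\{v:v_2\ge z_2-r\}$.
\end{defn}

This event is determined by $\omega_t$ on $\cl(A)$. By restriction, it implies $\mathcal M_t(z;r',R')$ whenever $r\le r'<R'\le R$.

\begin{lem}\label{lem:pocket}
For $\eps\in(0,1)$ and $1\le r<R\le L(t)$, we have $\PP(\mathcal M_t(z;r,R))\le C_\eps(r/R)^{2-\eps}$.
\end{lem}

\begin{proof}
We omit $z$ and measure heights from $z$. Write $\mu(r)=\PP(\mathcal M_t(r,R))$. Let $m$ be a large constant, depending on $\eps$. We may assume that $r$ exceeds a large constant and that $10m^4r\le R$. Put
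\[
A=A(r,R),\qquad A_1=A(4r,mr),\qquad A_2=A(2mr,m^4r).
\]
Let $\mathcal G$ be the event that $\mathcal M_t(r,R)$ occurs with $Z$ and $U$ such that only one component of $Z\cap A_1$ crosses $A_1$, and only one component of $A_2\setminus\cl(Z)$ crosses $A_2$. Lemmas \ref{lem:arms} and \ref{lem:channels} and independence give
\begin{equation}\label{eq:rec}
\mu(r)\le Cm^{-2}\mu(2mr)+Cm^{-33/4}\mu(2m^4r)+\PP(\mathcal G).
\end{equation}

We now bound $\PP(\mathcal G)$. Let $\mathcal O$ be the event that $A(2r,3r)$ contains a closed circuit around $B(2r)$. By RSW, $\PP(\mathcal O)\ge c$. By the Harris inequality and Strassen's theorem, we can couple $\omega=\omega_t$ with a configuration $\omega'$, distributed as $\omega_t$ conditioned on $\mathcal O$, so that $\omega'$ arises from $\omega$ by closing some vertices of $A(2r,3r)$.

Suppose that $\omega\in\mathcal G$. Let $Z'$ consist of $Z\cap\partial B(R)$ and of all vertices of $B(R)$ joined to this set by $\omega'$-open paths in $B(R)$. It is a skeleton of $B(R)$ for $\omega'$. The closed circuit keeps it out of $B(2r)$. Since $\partial Z\cap A$ is closed, it follows that $Z'\subset Z$.

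Conversely, $Z\setminus B(mr)\subset Z'$. Indeed, follow a path in $Z$ from a vertex outside $B(mr)$ to $\partial A$. Either it reaches $\partial B(R)$ before $B(4r)$, or it first meets the unique crossing component of $Z\cap A_1$. That component is joined to $\partial B(R)$ in $Z\setminus B(4r)$, because $Z$ spans $A$. In both cases we have a path to $Z\cap\partial B(R)$ which is still open in $\omega'$.

Let $P$ be the component of $B(R)\setminus\cl(Z')$ which contains $U$. It contains $B(2r-1)$, so its bottom $x$ has height less than $-r$. Consider a vertex $v\in P\setminus B(m^4r)$, and a path in $P$ from $v$ towards the centre, stopped just before it enters $B(2mr)$. This path avoids $\cl(Z)$, since $Z$ and $Z'$ agree outside $B(mr)$. It crosses $A_2$, and so does $U$. By the uniqueness in $A_2$ we get $v\in U$, so $v$ has height at least $-r$.

Therefore $x\in B(m^4r)$, and $x$ is an $(R/2)$-tip of $\omega'$. The law of $\omega'$ has density at most $1/c$ with respect to that of $\omega$. So Lemma \ref{lem:tip} gives $\PP(\mathcal G)\le C(m^4r/R)^2$.

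The constants in \eqref{eq:rec} do not depend on $m$. Choose $m$ so large that
\[
Cm^{-2}(2m)^{2-\eps}+Cm^{-33/4}(2m^4)^{2-\eps}\le1/2 .
\]
The lemma then follows from \eqref{eq:rec} by induction on $\lfloor\log_2(R/r)\rfloor$.
\end{proof}

The freezing time of a cluster is random, so we must also allow $t$ to vary.

\begin{lem}\label{lem:time}
Let $\eps\in(0,1)$ and $M\ge8$. If $b$ and $r$ are large enough, depending on $M$, then
\[
\PP\big(\mathcal M_u(z;r,Mr)\text{ occurs for some }u\in[p^-(br),p^+(br)]\big)\le C_\eps M^{-2+\eps},
\]
where $C_\eps$ does not depend on $M$.
\end{lem}

\begin{proof}
Put $s=p^-(br)$, $t=p^+(br)$, $A=A(z;r,Mr)$ and $A_0=A(z;2r,Mr/2)$. Let $\delta<1/10$ be small, and assume $b\ge M$ and $\delta r\ge1$. Suppose that $Z$ and $U$ witness $\mathcal M_u(z;r,Mr)$.

Starting from $\omega_u$, open the vertices $v\in A_0$ with $\tau_v\in(u,t]$ one at a time. Whenever $v\in\partial Z$, add to $Z$ the set $J$ formed by $v$ and by those open clusters of $A$ adjacent to $v$ which are not yet in $Z$. At each stage $Z$ is a skeleton for the current configuration, and hence an $(s,t)$-skeleton. At the end it restricts to a spanning $t$-skeleton of $A_0$. If $U\setminus\cl(Z)$ then still contains a crossing of $A$, the event $\mathcal M_t(z;2r,Mr/2)$ occurs. By Lemma \ref{lem:pocket}, this has probability at most $C_\eps M^{-2+\eps}$.

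Otherwise, consider the step at which the last such crossing disappears. Let $Z$ be the skeleton just before this step.

\emph{Case 1: $J\not\subset B(v;\delta r)$.} Then $v$ is adjacent to two different open clusters of $A$ which leave $B(v;\delta r)$, one in $Z$ and one in $J$. By (D), the annulus $A(v;1,\delta r)$ has four arms of type $(s,t)$. Also $\tau_v\in(s,t]$. The probability that such a vertex $v\in A_0$ exists is at most
\[
C(Mr)^2(br)^{-3/4}(\delta r)^{-5/4}=CM^2\delta^{-5/4}b^{-3/4}.
\]

\emph{Case 2: $J\subset B(v;\delta r)$.} Choose $v'\in\delta r\mathbb Z^2$ with $\|v-v'\|\le\delta r$, and let $A'=A(v';3\delta r,r/2)$. Take a crossing of $A$ in $U\setminus\cl(Z)$. It meets $\cl(J)\subset B(v';3\delta r)$. Its parts before the first and after the last visit to this box contain two crossings of $A'$. They lie in different components of $A'\setminus\cl(Z)$, since otherwise we could reroute the crossing around $\cl(J)$. So $\mathcal C_2^{s,t}(v';3\delta r,r/2)$ occurs. The probability of this for some $v'$ is at most $C(M/\delta)^2\delta^{11/4}$.

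Choosing first $\delta$ small and then $b$ large, we make both bounds smaller than $M^{-2}$.
\end{proof}

\subsection{Clusters freezing on different time scales}\label{sub:scales}

We first bound the number of frozen clusters near a point by a local quantity. A similar comparison with critical crossings is used for spanning trees in \cite{ABNW}.

\begin{lem}\label{lem:count}
For every $q\in(0,1)$ there are $\Theta,C>1$ with the following property. Let $r\ge1$ and $\Theta^3r\le N/4$. Then there is a random variable $Y$, determined by the $\tau$ values in $A(z;r,\Theta^3r)$, such that at most $Y$ frozen clusters meet $B(z;r)$, and $\PP(Y\ge n)\le Cq^n$ for all real $n\ge0$.
\end{lem}

\begin{proof}
For each of the three annuli $A(z;\Theta^ir,\Theta^{i+1}r)$, $i=0,1,2$, and for each colour, take the maximal number of disjoint crossings of that colour in $\omega_{1/2}$. Let $Y_0$ be the sum of these six numbers, and let $Y=1+2Y_0$. For large $\Theta$, the tail bound follows from RSW and BK.

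Every frozen cluster meeting $B(z;r)$ crosses $A=A(z;r,\Theta^3r)$. Those with $t_F\le1/2$ are $1/2$-open, so there are at most $Y_0$ of them. Suppose that there are $k\ge2$ others, and choose a crossing of $A$ in each. By (D), each of the $k$ sectors contains a crossing of the middle annulus which lies in $W$.

If this crossing is not $1/2$-closed, then by Observation \ref{obs}(ii) it is adjacent to a frozen cluster with $t_F<1/2$. That cluster avoids the $k$ chosen crossings, so it contains a $1/2$-open crossing of the inner or the outer annulus within the sector. Thus each sector contributes to $Y_0$, and $k\le Y_0$.
\end{proof}

We prove Proposition \ref{prop:extreme} together with an estimate that we need for necks. Let $\mathcal T(z;r,R)$ be the event that
\begin{itemize}
\item $A(z;r,R)$ has two crossings which lie in holes and in different components of $A(z;r,R)\setminus W$, and
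\item some frozen cluster with $t_F\ge p^+(r)$ meets $B(z;r)$.
\end{itemize}

\begin{lem}\label{lem:three}
For $1\le r\le R\le N/4$, the event $\mathcal T(z;r,R)$ costs $C(r/R)^3$ in $A(z;r,R)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:extreme} and Lemma \ref{lem:three}]
For $\mathcal T(z;r,R)$ put $\beta=3$. For $\mathcal X(z;r)$ put $\beta=2-\eps$ with $\eps\in(0,1)$ and $R=N/4$, and assume that the extreme vertex is a lowest one. We shall choose large constants $M$, $b$, $r_*$ and $\Theta$, in this order. Let
\[
r_i=(2M)^i\max\{2r,r_*\},\qquad A_i=A(z;r_i,Mr_i),
\]
and let $n$ be the largest integer with $r_n\le R/\Theta^3$. We may assume $n\ge1$, since otherwise $R/r$ is bounded. The sets $\cl(A_i)$, $0\le i<n$, are disjoint subsets of $A(z;r,R/\Theta^3)$.

\step{1} \emph{Each frozen cluster disturbs boundedly many scales.}

Call $i$ \emph{regular} if every frozen cluster $F$ which meets $B(z;r_{i+1})$ also meets $B(z;r_i)$ and satisfies $L(t_F)\notin[r_i/b,br_i]$. A given cluster violates the first condition for at most one $i$, and the second for at most $1+2\log_2b$ values of $i$. So at most $b'Y$ of the indices $0\le i<n$ are not regular, where $b'=2+2\log_2b$ and $Y$ is the variable of Lemma \ref{lem:count} for $A(z;R/\Theta^3,R)$.

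\step{2} \emph{At a regular scale the holes are described by a near critical skeleton.}

Let $\mathcal D_i$ be the event that $A_i$ contains a $p^+(r_i/b)$-closed or a $p^-(r_i/b)$-open path of diameter at least $r_i$. By (P3), $\PP(\mathcal D_i)\le M^{-6}$ if $b$ is large and $r_*\ge3b$.

Suppose that $i$ is regular and $\mathcal D_i$ fails. Put $s=p^-(br_i)$ and $t=p^+(br_i)$. Every frozen cluster meeting $B(z;r_{i+1})$ crosses $A_i$, so it cannot have $t_F<p^-(r_i/b)$. It is therefore either \emph{critical}, meaning $s<t_F<t$, or \emph{late}, meaning $t_F>p^+(r_i/b)$.

Let $Z$ be the union of the critical clusters, intersected with $\cl(A_i)$. By Observation \ref{obs}, it is an $(s,t)$-skeleton of $A_i$. Crossings which lie in holes or in late clusters are channels. A vertex of $W\cap A_i$ outside $\cl(Z)$ is adjacent to no frozen clusters but late ones, so it is $p^+(r_i/b)$-closed. Hence every path in $W\cap A_i$ of diameter at least $r_i$ meets $\cl(Z)$. Together with (D), this shows:
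\begin{equation}\label{eq:soft}
\begin{gathered}
\text{if $j\ge2$ components of $A_i\setminus W$ cross $A_i$ and lie in holes or late clusters,}\\
\text{then $\mathcal C_j^{s,t}(z;r_i,Mr_i)$ occurs.}
\end{gathered}
\end{equation}

\step{3} \emph{At a regular scale an unlikely local event occurs.}

Keep the assumptions of Step 2. On $\mathcal T(z;r,R)$, the given frozen cluster has $t_F>1/2$ and $L(t_F)\le r\le r_i$, so it is late. Thus \eqref{eq:soft} applies with $j=3$.

On $\mathcal X(z;r)$, the given hole $H$ crosses $A_i$ and lies in $\{v:v_2\ge z_2-r_i\}$. The lower neighbours of its lowest vertex are in $W$, so at least one frozen cluster meets $B(z;r_{i+1})$. There are three cases.
\begin{itemize}
\item There is a late cluster. Then \eqref{eq:soft} applies with $j=2$.
\item There are two critical clusters. Then $A_i$ has five arms of type $(s,t)$, by Lemma \ref{lem:channels}(i).
\item Only one frozen cluster $F$ meets $B(z;r_{i+1})$, and it is critical. By Observation \ref{obs}(ii), $Z$ is then a spanning $t_F$-skeleton. Every component of $A_i\setminus\cl(Z)$ which meets $H$ is contained in $H$. So $\mathcal M_{t_F}(z;r_i,Mr_i)$ occurs, with $t_F\in[s,t]$.
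\end{itemize}

Let $\mathcal E_i$ be the union of $\mathcal D_i$ and the percolation events just found, the pocket event being taken over all times in $[s,t]$. It is determined by the $\tau$ values in $\cl(A_i)$, and it occurs for every regular $i$. By Lemmas \ref{lem:arms}, \ref{lem:channels} and \ref{lem:time}, its probability is at most $CM^{-6}$ in the case of $\mathcal T$, and at most $C_\eps M^{-2+\eps/2}$ in the case of $\mathcal X$. We fix $M$, and then $b\ge M$ and $r_*$, so that
\[
\PP(\mathcal E_i)\le q:=\tfrac12(2M)^{-\beta}.
\]

\step{4} \emph{Summation over the irregular scales.}

Choose $\Theta$ by Lemma \ref{lem:count}, applied with $q^{b'}$ in place of $q$. Our event implies that, for some $I\subset\{0,\dots,n-1\}$, we have $b'Y\ge|I|$ and $\mathcal E_i$ occurs for all $i\notin I$. This is an event determined by the $\tau$ values in $A(z;r,R)$. By independence, its probability is at most
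\[
\sum_I Cq^{|I|}q^{n-|I|}=C(2M)^{-\beta n}\le C(r/R)^\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:neck}}

We may assume $R\ge16r$. Let $F_1,F_2$ be the frozen clusters in the neck; they may be equal. Call a number $\ell$ \emph{admissible} if $t_{F_1},t_{F_2}\le p^+(\ell)$ and every frozen cluster meeting $B(z;R/2)$ has $t_F\ge p^-(\ell)$. Let $\ell$ be the largest admissible number of the form $2^ir\le R/8$ with $i\ge1$, and let $\ell=r$ if there is none.

Suppose $\ell>r$. The initial parts of the four crossings cross $A(z;r,\ell)$ in the same cyclic order. By (D) they are separated by four crossings in $W$, which are $p^-(\ell)$-closed by Observation \ref{obs}(ii). With the crossings in $F_1$ and $F_2$ we get six arms of type $(p^-(\ell),p^+(\ell))$. This costs $C(r/\ell)^{35/12}$ in $A(z;r,\ell)$.

Suppose $2\ell\le R/8$. Then $2\ell$ is not admissible, for one of two reasons. If some $t_{F_j}$ exceeds $p^+(2\ell)$, then $\mathcal T(z;2\ell,R)$ occurs. Otherwise, a cluster with $t_F<p^-(2\ell)$ meets $B(z;R/2)$, and $A(z;R/2,R)$ has a $p^-(2\ell)$-open crossing. By Lemma \ref{lem:three} and (P3), the union of these events costs $C(\ell/R)^3$ in $A(z;2\ell,R)$.

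When $\ell=r$, or when $2\ell>R/8$, the corresponding factor is of order $1$. So the total cost is at most
\[
C\sum_{\ell=2^ir\le R}(r/\ell)^{35/12}(\ell/R)^3\le C(r/R)^{35/12}. \qquad\qed
\]

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

We make two clusters merge in the critical window, so that together they enclose a region of diameter more than $N$. For part (i) we then put a neck into this region. The use of four-arm vertices to seal the region, and of a second moment to find them, follows \cite{BN17}.

\subsection{The frame}

A path \emph{follows} a curve $\gamma\subset\mathbb R^2$ if it runs along $N\gamma$, staying within distance $N/100$ of it. Let $Q_0,Q_1,Q_2$ be the boxes of radius $N/1000$ around $N(-0.2,0)$, $N(0.2,0.2)$ and $N(0.2,-0.2)$. The \emph{frame event} for $u_1\in Q_1$ and $u_2\in Q_2$ is that $t:=\tau_{u_1}\in(1/2,p^+(N)]$ and that $\omega_t$ contains
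\begin{itemize}
\item[(a)] a closed circuit $\Gamma_0$ following the boundary of $[-0.7,0.7]\times[-0.3,0.3]$;
\item[(b)] a circuit $\Gamma$ through $u_1$ and $u_2$, open except at $u_2$, following the boundary of $[-0.6,0.6]\times[-0.2,0.2]$;
\item[(c)] a path through $u_1$ and $u_2$, closed except at $u_1$, which follows $\{0.2\}\times[-0.3,0.3]$ and joins the top of $\Gamma_0$ to its bottom.
\end{itemize}
Before time $t$, the closed paths in (a) and (c) isolate the inside of $\Gamma_0$ and split it into parts of diameter less than $N$. So nothing freezes there before $t$. At time $t$ the $t$-open cluster $F$ of $u_1$ freezes, since it contains $\Gamma\setminus\{u_2\}$. Moreover, $\Gamma\subset\cl(F)$.

Conditions (a)--(c) ask for four alternating arms at each of $u_1,u_2$, continued along fixed tubes. Open and closed tubes need to meet only at these two vertices. By (P1) and (P2), given $\tau_{u_1}=t$ they hold with probability at least $cN^{-5/2}$. Integrating over $t$ and summing over $u_1,u_2$, we see that
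\begin{equation}\label{eq:frame}
\text{the expected number of pairs $(u_1,u_2)$ with a frame is at least } cN^{4-3/4-5/2}=cN^{3/4}.
\end{equation}

In the rest of this section, all arms are of type $(1/2,p^+(N))$. Let $X_2$ be the number of $u\in Q_2$ with four arms in $A(u;1,N/1000)$. Let $X_1$ be the number of $u\in Q_1$ with four such arms and $\tau_u\in(1/2,p^+(N)]$. The number of pairs with a frame is at most $X_1X_2$.

If two vertices $u,u'$ at distance $\rho$ both have four arms, then there are four arms in each of the disjoint annuli $A(u;1,\rho/3)$, $A(u';1,\rho/3)$ and $A(u;2\rho,N/1000)$. By Lemma \ref{lem:arms} this has probability at most $C\rho^{-5/2}(\rho/N)^{5/4}$. Summing over pairs gives
\begin{equation}\label{eq:X12}
\EE X_1^2\le C,\qquad \EE X_2^2\le CN^{3/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lower}(ii)]
By monotonicity we may assume $r\le10^{-4}N$. Fix a vertex $z\in Q_0$. Add to the frame the requirement that, in $\omega_t$, the vertex $z$ is closed and is surrounded by an open circuit in $B(z;\max\{1,r/2\})$, which is joined to $\Gamma$ by an open path following $\{-0.2\}\times[0,0.2]$. For bounded $r$ we take the circuit formed by the neighbours of $z$. The circuit belongs to $F$ and $z$ does not, so the final cluster of $z$ has diameter at most $r$.

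By (P2), the expected number of pairs $(u_1,u_2)$ for which this happens is at least $c\pi_1(r,N)N^{3/4}$. This number is at most $X_0X_1X_2$, where $X_0$ is the indicator of a $p^+(N)$-open crossing of $A(z;r,N/1000)$. The three factors are independent, so the second moment is at most $C\pi_1(r,N)N^{3/2}$. Hence the number is positive with probability at least $c\pi_1(r,N)$.

If we require instead that $z$ itself is open and joined to $\Gamma$, the same argument with $r=1$ shows that $z$ ends up in a frozen cluster with probability at least $c\pi_1(1,N)$. Translation invariance finishes the proof.
\end{proof}

\subsection{A hole with a neck}

\begin{proof}[Proof of Proposition \ref{prop:lower}(i)]
Let $w=\max\{w_0,L(p)\}$, where $w_0$ is a large constant chosen in Step 2. For large $N$ we have $w\le10^{-5}N$. Put $\kappa=(w/N)^{11/12}$. Let $\mathcal Z\subset Q_0$ be a $10w$-separated set of order $(N/w)^2$ vertices.

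\step{1} \emph{The construction and its moments.}

For $\mathbf a=(z,u_1,u_2)\in\mathcal Z\times Q_1\times Q_2$, let $E_{\mathbf a}$ be the event that the frame event occurs and that $\omega_t$ also contains the following.
\begin{itemize}
\item[(d)] A closed circuit $\Gamma_1$ around $z$, within distance $N/100$ of $N([-0.55,0.55]\times\{0\})$. It consists of an upper path $c^+$, a lower path $c^-$, and two end pieces in $\{v_1\le-0.54N\}$ and $\{v_1\ge0.54N\}$. Both paths $c^\pm$ meet $B(z;w)$, and inside this box they satisfy $\pm(v_2-z_2)\in[w/5,w/4]$.
\item[(e)] Two open \emph{spikes}, following $\{-0.2\}\times[0,0.2]$ and $\{-0.2\}\times[-0.2,0]$. They start on $\Gamma$ and end in $B(z;w/2)$, respectively above and below the two strips in (d).
\end{itemize}
These conditions ask for six arms around $z$, with colours open, closed, closed, open, closed, closed, continued inwards and outwards along tubes. The only new meeting of tubes with different roles is that of $\Gamma_1$ with the path in (c), and both are closed. So (P1) and (P2) give, as in \eqref{eq:frame},
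\begin{equation}\label{eq:first}
\sum_{\mathbf a}\PP(E_{\mathbf a})\ge c(N/w)^2(w/N)^{35/12}N^{3/4}=c\kappa N^{3/4}.
\end{equation}

Let $X_0$ be the number of $z\in\mathcal Z$ with six arms in $A(z;w,N/1000)$. It is independent of $X_1$ and $X_2$, and at most $X_0X_1X_2$ of the events $E_{\mathbf a}$ occur. Two points of $\mathcal Z$ at distance $\rho$ are both counted with probability at most $C(w/\rho)^{35/6}(\rho/N)^{35/12}$. Therefore
\begin{equation}\label{eq:X0}
\EE X_0^2\le C\kappa\sum_{\rho=2^iw,\ i\ge0}(w/\rho)^{11/12}\le C\kappa .
\end{equation}
The constants so far do not depend on $w_0$.

\step{2} \emph{The two sides of the neck are connected.}

Let $J$ be the closed region bounded by $\Gamma_1$. A \emph{pinch} is an edge in $J\cap\{|v_1|\le0.53N\}$ which joins a vertex $v^+\in c^+\cap\partial F$ to a vertex $v^-\in c^-\cap\partial F$. Let $E^*_{\mathbf a}$ be the event that $E_{\mathbf a}$ occurs with a circuit $\Gamma_1$ which has no pinch.

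A pinch gives six arms in $A(v^+;3,N/200)$. Four closed ones run along $c^\pm$, and two open ones run in $F$ from neighbours of $v^+$ and $v^-$. The open ones are disjoint: otherwise, with the pinch, they would form a circuit in $B(v^+;N/200)$ separating the two end pieces of $\Gamma_1$, both of which lie outside this box.

Let $\mathcal B$ be the event that some vertex of $B(N)$ has six such arms. By Lemma \ref{lem:arms}, $\PP(\mathcal B)\le CN^{-11/12}$. The Cauchy--Schwarz inequality, \eqref{eq:X12} and \eqref{eq:X0} give
\[
\sum_{\mathbf a}\PP(E_{\mathbf a}\setminus E^*_{\mathbf a})\le\EE[X_0X_1X_2\mathbf 1_{\mathcal B}]
\le C\kappa^{1/2}N^{3/4}N^{-11/24}=Cw^{-11/24}\kappa N^{3/4}.
\]
We fix $w_0$ so large that \eqref{eq:first} also holds for the events $E^*_{\mathbf a}$, with $c/2$ in place of $c$.

On $E^*_{\mathbf a}$ we have the following property.
\begin{itemize}
\item[(f)] Some path inside $\Gamma$ avoids $\cl(F)$ and has diameter at least $N$.
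\end{itemize}
Indeed, suppose that no path in $J\setminus\cl(F)$ crosses the strip $\{|v_1|\le0.52N\}$. By duality in $J$, some path in $J\cap\cl(F)\cap\{|v_1|\le0.53N\}$ joins $c^+$ to $c^-$. As $F$ lies outside $\Gamma_1$, this path lies in $c^+\cup c^-$, so it contains a pinch.

\step{3} \emph{The neck stays blocked until time $p$.}

We define an event $E'_{\mathbf a}$, determined by the $\tau$ values in $B(N)$, with $\PP(E'_{\mathbf a})\ge c(1-p)\PP(E^*_{\mathbf a})$. On it, the frame event, (f) and the following property will hold.
\begin{itemize}
\item[(g)] The top and the bottom of $\Gamma$ are joined, within distance $N/100$ of the line $v_1=-0.2N$, by a path each of whose vertices is $p$-closed or belongs to $\cl(F)$.
\end{itemize}

\emph{Case 1: $p\le3/4$.} Let $E'_{\mathbf a}$ be the event that $E^*_{\mathbf a}$ occurs and that $A(z;w,2w)$ contains a circuit around $z$ each of whose vertices is $p$-closed or in $\cl(F)$. This circuit meets both spikes, which gives (g).

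Condition on $t$ and $F$. The $\tau$ values outside $\cl(F)$ are still independent and uniform. All the open paths that we require lie in $F$, so both $E^*_{\mathbf a}$ and the circuit event are increasing in these values. The circuit event has conditional probability at least $c$, by (P2) if $w=L(p)$, and because $w$ is bounded otherwise. The Harris inequality gives the required bound.

\emph{Case 2: $p>3/4$.} Here $w=w_0$. Given a configuration in $E^*_{\mathbf a}$, extend the two spikes inside $B(z;w/2)$ by paths $f^\pm$ ending at $z\pm2e_2$, which stay at least two rows above, respectively below, the row of $z$. Make $f^\pm$ open in $\omega_t$. Make their other neighbours closed, unless they are in $F$. Finally, require $\tau_z>p$; note that $z\notin F$. Let $E'_{\mathbf a}$ be the set of configurations obtained in this way. We have changed a bounded number of states of $\omega_t$, all in $B(z;w)$, so $\PP(E'_{\mathbf a})\ge c(1-p)\PP(E^*_{\mathbf a})$.

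The frame is intact, and the new frozen cluster is $F\cup f^+\cup f^-$. Its closure contains $z\pm e_2$, so (g) holds. To check (f), compare the sets $(c^+\cap\partial F)\cup\cl(f^+)$ and $(c^-\cap\partial F)\cup\cl(f^-)$. Inside $B(z;w)$ they are separated by the row of $z$, and outside this box they are unchanged. So no edge in $J\cap\{|v_1|\le0.53N\}$ joins them, and the duality argument of Step 2 applies.

\step{4} \emph{Conclusion.}

On $E'_{\mathbf a}$ the cluster $F$ freezes at time $t\le p$, and $\Gamma\subset\cl(F)$ then isolates its inside for good. The path in (g) splits this inside into parts of diameter less than $N$, so no other cluster freezes there up to time $p$. If none froze there later, the path in (f) would be open at time $1$. Its cluster would be frozen, which is a contradiction. So a cluster inside $B(N)$ freezes after time $p$.

Let $X$ be the number of $\mathbf a$ for which $E'_{\mathbf a}$ occurs. We have shown that $\EE X\ge c(1-p)\kappa N^{3/4}$. Also $X\le X_0'X_1X_2$, where $X_0'=X_0$ in Case 1, while in Case 2 we count only those $z$ which also satisfy $\tau_z>p$. The proof of \eqref{eq:X0} gives $\EE X_0'^2\le C(1-p)\kappa$. Hence $\EE X^2\le C(1-p)\kappa N^{3/2}$, and
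\[
\PP(X>0)\ge\frac{(\EE X)^2}{\EE X^2}\ge c(1-p)\kappa\ge c(1-p)(L(p)/N)^{11/12}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

\subsection{Arms at two different times}\label{app:arms}

\begin{proof}[Proof of Lemma \ref{lem:arms}]
We follow the recursion of \cite[Lemma 8.4]{GPSa}. Fix $\ell$ and a cyclic colour sequence $\sigma$ of length $k$ containing both colours. Let $q_\sigma(r,R)$ be the supremum over $z$ of the probability that $A(z;r,R)$ has arms of type $(p^-(\ell),p^+(\ell))$ with colours $\sigma$. Write $q_4$ for four alternating arms. By monotonicity it suffices to prove $q_\sigma(r,R)\le C_1(r/R)^{\alpha_k}$ for $R\le\delta\ell$, where $\delta>0$ is a small constant. We use induction on $\lfloor R-r\rfloor$, treating $q_4$ first. Taking $C_1$ large, we may assume $R\ge64r$.

Given such arms, colour their vertices according to $\sigma$, and colour all other vertices as in $\omega_{1/2}$. Then restore the colours of $\omega_{1/2}$ in $A(z;4r,R/2)$, one vertex at a time. If arms with colours $\sigma$ across $A(z;r,R)$ survive, then $\omega_{1/2}$ has such arms in $A(z;4r,R/2)$. By (P1) this has probability at most $C_0(r/R)^{\alpha_k}$.

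Otherwise the arms disappear when we restore some vertex $v$. Then $|\tau_v-1/2|\le\ell^{-3/4}$, and $\rho<\|v-z\|\le2\rho$ for some $\rho=2^ir\in[4r,R/2]$. Just before this step, $v$ lies on one of the arms, say $\gamma$. Let $\rho'\le\rho/4$ be the largest power of $2$ such that $B(v;\rho')$ avoids the other arms of the same colour, and let $\rho'=1$ if there is none.

If $\rho'>1$, the two halves of $\gamma$ are not joined in $B(v;\rho')\setminus\{v\}$ by a path of their colour, since we could then reroute $\gamma$. By (D), there are four alternating arms in $A(v;1,\rho')$. If $2\rho'<\rho/4$, then $\gamma$ and another arm give four disjoint crossings of $A(v;2\rho',\rho/4)$ of the same colour. The latter event involves only one of the times $p^\pm(\ell)$, so by (P1) and (P2) it has probability at most $C(\rho'/\rho)^{5/4+c}$.

Suppose that $q_4(1,\rho')\le C_2\rho'^{-5/4}$. Summing over $\rho'$, we see that the event in $B(v;\rho/4)\setminus\{v\}$ has probability at most $CC_2\rho^{-5/4}$. We also have arms with colours $\sigma$ in $A(z;r,\rho/2)$ and, if $4\rho<R$, in $A(z;4\rho,R)$. By independence and the induction hypothesis,
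\[
q_\sigma(r,R)\le\Big(C_0+CC_1^2C_2\sum_\rho\ell^{-3/4}\rho^{2-5/4}\Big)(r/R)^{\alpha_k}
\le\big(C_0+CC_1^2C_2\delta^{3/4}\big)(r/R)^{\alpha_k}.
\]
For four alternating arms, the induction hypothesis lets us take $C_2=C_1$. For other $\sigma$, we take the constant $C_2$ obtained in that case. With $C_1\ge2C_0$ and $\delta$ small, the induction closes.
\end{proof}

\subsection{Existence of necks in large holes}\label{app:neck}

\begin{proof}[Proof of Lemma \ref{lem:det}]
If $\diam H\le6N$, choose extreme vertices $x,y$ of $H$ with $\|x-y\|=\diam H$. Otherwise choose $x\in H\cap B(N)$ and $y\in H$ with $\|x-y\|>3N$.

Split $H$ into its open and closed clusters at time $p$. Let $G_0,\dots,G_m$ be a shortest sequence of such clusters with $x\in G_0$, $y\in G_m$ and consecutive clusters adjacent. Let $\gamma$ be a path from $x$ to $y$ which passes through them in this order. By Observation \ref{obs}(iii), every subpath of $\gamma$ of diameter at least $N$ contains a closed vertex.

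Suppose that $\diam H=N+\Delta\le6N$, and say $y_2-x_2=N+\Delta$. Some subpath of $\gamma$ of diameter at least $N$ stays between the heights $x_2+\Delta/2-1$ and $y_2-\Delta/2+1$. Let $u$ be a closed vertex on it. If instead $\diam H>6N$, let $u$ be a closed vertex of $\gamma$ with $N/2\le\|u-x\|\le2N$.

In both cases $u\in B(7N)$. Put $a=\min\{\|u-x\|,\|u-y\|\}$. In the first case $\Delta\le2a+2$, and in the second $a\ge N/2$. This proves (ii), after exchanging $x$ and $y$ if necessary.

Let $\Sigma=G_i$ be the closed cluster which contains $u$. It is almost surely finite, because $p>1/2$. Assume the hypotheses of (i). Then $x,y\notin B(z;R)$, so $0<i<m$. Since the sequence is shortest, $G_{i-1}$ and $G_{i+1}$ are different open clusters, and no other $G_j$ is adjacent to $\Sigma$.

The set $\partial\Sigma$ contains a circuit $\Gamma$ which surrounds $\Sigma$. Each vertex of $\Gamma$ is either in $W$ or an open vertex of $H$. The first visit of $\gamma$ to $\Gamma$ is in $G_{i-1}$, and the last is in $G_{i+1}$. From these two vertices, follow $\gamma$ towards $x$ and towards $y$, respectively, until it leaves $B(z;R)$. The two paths cut the region between $\Gamma$ and $\partial B(z;R)$ into two sectors, each bordered by one arc of $\Gamma$.

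Each arc contains a vertex of $W$, since otherwise it would be an open path in $H$ from $G_{i-1}$ to $G_{i+1}$. This vertex is adjacent to a frozen cluster. The cluster avoids $\Gamma$ and $\gamma$, and it has diameter at least $N$. So it leaves $B(z;R)$ through the sector bordered by that arc.

We have found four paths from $B(z;2w+2)\subset B(z;3w)$ to $\partial B(z;R)$, lying alternately in $H$ and in frozen clusters. Their final parts show that $\mathcal N(z;3w,R)$ occurs.
\end{proof}

\end{document}
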